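\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\title{About the AT inequalities as a variational principle\\ for the Parisi solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheme with $K$ steps of Replica Symmetry Breaking carries $K+1$ de Almeida--Thouless (AT) inequalities, which are necessary for the scheme to be exact. We prove that in the Sherrington--Kirkpatrick model these inequalities determine the solution. At zero field, the Parisi measure is the least order parameter that satisfies them, in the increasing convex order. Its moments are infima over AT-stable finite-step schemes, with no use of the free energy functional or of the self-consistency equations. The same holds in every uniform field, within an explicit window of overlaps and with one more inequality at the lowest level. We deduce that the Edwards--Anderson parameter and all moments of the Parisi measure, once nonzero, increase strictly on cooling. A characterization of the same kind holds for the continuous part of the order parameter in the Gardner phase of the $P$-spin model. The proofs rest on a maximum principle for the replicon eigenvalue.
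\end{abstract}

\section{Introduction}

De Almeida and Thouless \cite{AT} found the inequality that the Replica Symmetric (RS) solution of the Sherrington--Kirkpatrick (SK) model must obey to be stable. Toninelli \cite{Ton} proved that its violation forces Replica Symmetry Breaking (RSB), and Gardner \cite{Gar} obtained its one-step analogue for the $P$-spin model. Albanese \cite{Alb} adapted Toninelli's expansion to derive such a criterion after any finite number $K$ of steps, assuming that a certain extremum is global. That these criteria are necessary for exactness follows rigorously from the optimality conditions for the Parisi measure \cite{ACprop,Chen,JT}.

Much more has been proved since. For the SK model, Lopatto showed that the AT line is the exact RS boundary \cite{LopAT} and that beyond it the support of the Parisi measure is an interval \cite{Lop0,Loph}. Zhou \cite{Zhou} established Gardner's phase diagram for the $P$-spin model. These works decide when a finite-step scheme is exact. They exclude gaps in the support by combining the AT inequalities with the self-consistency equations.

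Here we determine what the AT inequalities imply without the self-consistency equations. We prove that a scheme which satisfies them lies above the Parisi measure, and that the best bound obtained in this way is exact. For the SK model at zero field and any temperature, this gives
\begin{equation}\label{eq:intro}
\lim_{N\to\infty}\E\langle q_{12}^2\rangle
=\inf\Big\{\sum_{j=0}^K(\theta_{j+1}-\theta_j)\,q_j^2\ :\ \lambda_0\ge0,\dots,\lambda_K\ge0\Big\}.
\end{equation}
The infimum runs over all $K$ and all $K$RSB parameters $(q_j,\theta_j)$. The $\lambda_j$ are the replicon eigenvalues, and $\lambda_K=0$ is the critical line of \cite{Alb}.

The same argument compares two temperatures and shows that the Edwards--Anderson parameter increases strictly on cooling, in every field. The closest earlier result known to us is the concavity of the pressure in $\beta^2$ \cite{ACleg}, which at zero field gives the monotonicity of the second moment of the Parisi measure only.

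The new tool is a sign property of the second variation of the Parisi functional. It differs from convexity in the measure \cite{ACuniq} and from the transport convexity of \cite{CIM}. Propagating monotonicity along the Parisi equation is an idea already present in \cite{Pan05}. Two of the shape inequalities that we need are due to Lopatto \cite{Lop0}, and we reprove them. The maximum principle does not depend on the support theorems of \cite{Lop0,Loph,Zhou}, which enter only in its applications.

Section \ref{sec:gen} introduces the models and the AT inequalities. Section \ref{sec:mp} proves the maximum principle, and Section \ref{sec:app} applies it to the two models. The one-dimensional estimates are collected in two appendices.

\section{Generalities on the models and on the AT inequalities}\label{sec:gen}

Let $H_N$ be the centered Gaussian process on $\{\pm1\}^N$ with covariance $N\xi(q_{12})$, where $q_{12}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ and $\xi(q)=q^P/2$. The SK model is $P=2$. The Gibbs weight is $\exp\beta(H_N(\sigma)+h\sum_i\sigma_i)$, with $h\ge0$.

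An \emph{order parameter} is a probability measure $\nu$ on $[0,1]$. We write $q_-(\nu)$ and $q_+(\nu)$ for the extreme points of its support. We encode $(\beta,\nu)$ in the function
\[
\gamma(t)=\beta\,\nu\{q:\xi'(q)\le t\},\qquad t\ge0 .
\]
It belongs to the convex class $\mathcal G$ of nonnegative, nondecreasing, right-continuous functions that equal a positive constant, here $\beta$, on some half-line $[L,\infty)$. For $\gamma\in\mathcal G$ let $\Phi$ solve
\begin{equation}\label{eq:pde}
\Phi_t+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad
\Phi(t,x)=\tfrac1\beta\log\cosh\beta x-\tfrac\beta2(t-L)\quad(t\ge L).
\end{equation}
With $B$ a Brownian motion, set
\[
u=\Phi_x,\qquad C=\Phi_{xx},\qquad z=-\frac{C_x}{2C},\qquad
dX_t=\gamma(t)u(t,X_t)\,dt+dB_t,\quad X_0=h .
\]
None of these depends on the choice of $L$. We write $\E_t[F]=\E F(t,X_t)$ and define
\[
\Gamma(t)=\E_t[u^2],\qquad R(t)=\E_t[C^2].
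\]

We use the standard regularity theory of \eqref{eq:pde} \cite{ACprop,JTdyn}. The function $\Phi$ is even in $x$, with $|u|<1$ and $C>0$. Its spatial derivatives are bounded and continuous, and they converge uniformly when $\gamma$ is approximated in $L^1$ by step functions. The generator $\cL=\frac12\partial_x^2+\gamma u\partial_x$ satisfies
\begin{equation}\label{eq:ito}
(\partial_t+\cL)u=0,\qquad(\partial_t+\cL)u^2=C^2,\qquad(\partial_t+\cL)C=-\gamma C^2 .
\end{equation}
In particular $\Gamma'=R$.

The limiting pressure is the minimum over $\nu$ of $\log2+\beta\Phi(0,h)-\frac{\beta^2}2\int_0^1q\xi''(q)\nu[0,q]\,dq$, with $L=\xi'(1)$ \cite{Tal,Pan14}. The minimizer is unique \cite{ACuniq}, hence weakly continuous in $\beta$. It is the \emph{Parisi measure} $\mu=\mu_{\beta,h}$, and $q_+(\mu)$ is the Edwards--Anderson parameter.

For any $\nu$, define the overlap map and the replicon eigenvalue by
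\[
Q_\nu(q)=\Gamma(\xi'(q)),\qquad \lambda_\nu(q)=1-Q_\nu'(q)=1-\xi''(q)R(\xi'(q)).
\]
A $K$RSB scheme is a measure $\nu=\sum_{j=0}^K(\theta_{j+1}-\theta_j)\delta_{q_j}$ with $q_0<\dots<q_K$ and $0=\theta_0<\dots<\theta_{K+1}=1$. Its self-consistency equations are $Q_\nu(q_j)=q_j$, and its \emph{AT inequalities} are $\lambda_j:=\lambda_\nu(q_j)\ge0$. At the top level,
\[
\lambda_K=1-\beta^2\,\frac{P(P-1)}2\,q_K^{P-2}\;\E\sech^4\big(\beta X_{\xi'(q_K)}\big).
\]
Written as nested Gaussian averages, this is the expression found in \cite{Alb}.

We call $\nu$ \emph{AT-stable} if $\lambda_\nu\ge0$ on $\supp\nu$ and, when $h>0$, also $Q_\nu(q_-(\nu))\le q_-(\nu)$. We write $\nu\preceq\nu'$ if $\int f\,d\nu\le\int f\,d\nu'$ for every continuous, convex, nondecreasing $f$. This is the increasing convex order, and it is equivalent to
\begin{equation}\label{eq:icx}
\int_t^1\nu'[0,s]\,ds\le\int_t^1\nu[0,s]\,ds\qquad\text{for all }t\in[0,1].
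\end{equation}

We quote three results.
\begin{itemize}
\item[(F1)] On $\supp\mu$ one has $Q_\mu(q)=q$ and $\lambda_\mu(q)\ge0$ \cite{ACprop,Chen,JT}. Thus $\mu$ is AT-stable, and $\lambda_\mu=0$ on every nondegenerate closed interval contained in $\supp\mu$.
\item[(F2)] Let $P=2$. If $h=0$, then $\mu=\delta_0$ for $\beta\le1$, and $\supp\mu=[0,b]$ with $b>0$ for $\beta>1$ \cite[Theorem 1.1]{Lop0}. If $h>0$, then $\supp\mu=[a,b]$ with $0<a\le b<1$ \cite[Theorem 1.1]{Loph}.
\item[(F3)] Let $P\ge3$ and $h=0$. Below the Gardner temperature, $\supp\mu=\{0\}\cup[a,b]$ with $0<a<b<1$ \cite[Theorem 1.1]{Zhou}.
\end{itemize}

\section{Comparison between two RSB schemes}\label{sec:mp}

This section does not depend on $\xi$. Let $\gamma\ne\tilde\gamma$ be two elements of $\mathcal G$ that vanish on $[0,a)$, where $a\ge0$. Suppose that both are constant on $[L,\infty)$, with values at least $\beta>0$. Put
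\[
\Delta(t)=\int_0^t(\tilde\gamma-\gamma)(s)\,ds .
\]
Let $q_h\in[0,1)$ be the unique solution of
\begin{equation}\label{eq:qh}
h^2=q+\frac{q^2}{3(1-q)},
\end{equation}
and consider the condition
\begin{equation}\label{eq:W}
h=0,\qquad\text{or}\qquad a\ge q_h\ \text{ and }\ L\le1-\frac1{3\beta^2}.
\end{equation}

\begin{theorem}[Maximum principle]\label{thm:mp}
Suppose that $\Delta$ attains its minimum over $[a,\infty)$ at $t$.
\begin{itemize}
\item[(i)] If $h>0$ and $t=a$, then $\tilde\Gamma(a)>\Gamma(a)$.
\item[(ii)] If \eqref{eq:W} holds, then $\tilde R(t)>R(t)$.
\end{itemize}
\end{theorem}

We first compute the response of $\Gamma$ and $R$ to a change of $\gamma$, and then determine the sign of the kernel that appears.

\subsection{The response kernel}

Let $T_{s,t}$ be the transition operators of $X$. For $s\le t$ define the odd functions
\[
U_{s,t}=\partial_xT_{s,t}\,u(t,\cdot)^2,\qquad V_{s,t}=-\partial_xT_{s,t}\,C(t,\cdot)^2 .
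\]
As functions of $(s,x)$, both are annihilated by $\partial_s+\cL+\gamma C$. By \eqref{eq:ito},
\begin{equation}\label{eq:UV}
U_{s,s}=2uC,\qquad\partial_tU_{s,t}=-V_{s,t}.
\end{equation}
If $\gamma=\beta$ on $[s,\infty)$, then
\begin{equation}\label{eq:tail}
T_{s,s+r}F(x)=e^{-\beta^2r/2}\,\frac{\E[\cosh(\beta(x+B_r))\,F(x+B_r)]}{\cosh\beta x}.
\end{equation}
Apply this to $F=1-u^2$ and $F=C^2$. It shows that $U_{s,t}$, $V_{s,t}$ and $\partial_xV_{s,t}$ decay exponentially in $t$, uniformly in $x$ and in bounded $s$. All the integrals to infinity below therefore converge absolutely. For $s\le t$ set
\begin{align}
c(s,t)&=\E_s[uV_{s,t}]+\frac12\int_0^s\gamma(v)\,\E_v[U_{v,s}V_{v,t}]\,dv,\label{eq:c}\\
\kappa(s,t)&=\E_s[C\,\partial_xV_{s,t}]-\frac12\int_0^s\gamma(v)\,\E_v[V_{v,s}V_{v,t}]\,dv,\label{eq:kappa}
\end{align}
and extend $\kappa$ symmetrically. Let $\bar c$ and $\bar\kappa$ be the averages over $\varepsilon\in[0,1]$ of these continuous kernels, computed for $\gamma_\varepsilon=(1-\varepsilon)\gamma+\varepsilon\tilde\gamma$.

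\begin{proposition}\label{prop:resp}
For $t\ge a$,
\begin{align}
\tilde\Gamma(a)-\Gamma(a)&=\int_a^\infty\bar c(a,r)\,\big(\Delta(r)-\Delta(a)\big)\,dr,\label{eq:resp1}\\
\tilde R(t)-R(t)&=\bar c(a,t)\big(\Delta(a)-\Delta(t)\big)+\int_a^\infty\bar\kappa(s,t)\big(\Delta(s)-\Delta(t)\big)\,ds.\label{eq:resp2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\varepsilon$, write $\gamma$ for $\gamma_\varepsilon$ and $\beta$ for its limit, and denote $\partial_\varepsilon$ by a dot. Taking difference quotients in the equation for $u$ gives $(\partial_s+\cL+\gamma C)\dot u=-\Delta'uC$. We claim that
\begin{equation}\label{eq:udot}
\dot u(s,\cdot)=\frac12\int_s^\infty\Delta'(r)\,U_{s,r}\,dr .
\end{equation}
The right side solves the same equation, so it suffices to check \eqref{eq:udot} for $s\ge L$. There $\Delta'$ is constant and $\dot u=\Delta'x\sech^2\beta x$. The function $\Psi(x)=2\beta^{-2}(\log(2\cosh\beta x)-\beta x\tanh\beta x)$ satisfies $\Psi'=-2x\sech^2\beta x$ and $\cL\Psi=-(1-u^2)$. By \eqref{eq:tail}, $\Psi=\int_s^\infty T_{s,r}(1-u^2)\,dr$. Differentiating in $x$ proves the claim.

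The drift of $X$ varies by $\Delta'u+\gamma\dot u$, so Duhamel's formula gives
\[
\dot\Gamma(t)=2\E_t[u\dot u]+\int_0^t\E_s[(\Delta'u+\gamma\dot u)U_{s,t}]\,ds .
\]
Inserting \eqref{eq:udot}, we get $\dot\Gamma(t)=\int_a^\infty k(s\wedge t,s\vee t)\Delta'(s)\,ds$, where for $s\le t$
\[
k(s,t)=\E_s[uU_{s,t}]+\frac12\int_0^s\gamma(v)\,\E_v[U_{v,s}U_{v,t}]\,dv .
\]
By \eqref{eq:UV} we have $\partial_tk=-c$, and $k(s,t)\to0$ as $t\to\infty$.

Next, $\partial_sc=\kappa$. Indeed, It\^o's formula gives
\[
\partial_s\E_s[uV_{s,t}]=\E_s[C\partial_xV_{s,t}]-\gamma(s)\E_s[uCV_{s,t}].
\]
Since $U_{s,s}=2uC$, the last term cancels the contribution of the upper limit of the integral in \eqref{eq:c}. Differentiating the integrand gives the integral in \eqref{eq:kappa}. Hence
\[
k(s,t)=\int_t^\infty\Big(c(a,r)+\int_a^s\kappa(v,r)\,dv\Big)dr\qquad(a\le s\le t),
\]
and Fubini's theorem yields
\[
\dot\Gamma(t)=\int_t^\infty c(a,r)\big(\Delta(r)-\Delta(a)\big)dr+\int_a^t\!\!\int_t^\infty\kappa(v,r)\big(\Delta(r)-\Delta(v)\big)dr\,dv .
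\]
Integrate over $\varepsilon$. Setting $t=a$ gives \eqref{eq:resp1}, and differentiating in $t$ gives \eqref{eq:resp2}.
\end{proof}

\subsection{Sign of the kernel}

The integral in \eqref{eq:kappa} enters with a negative sign. The main step is to show that the first term dominates it.

\begin{proposition}\label{prop:pos}
Let $\gamma\in\mathcal G$ vanish on $[0,a)$ and equal $\beta$ on $[L,\infty)$, and assume \eqref{eq:W}. Then $\kappa(s,t)>0$ for $a\le s<t$.
\end{proposition}

\begin{proof}
If $s=0$, then $h=0$ and $\kappa(0,t)=C(0,0)\,\partial_xV_{0,t}(0)>0$ by Lemma \ref{lem:basic}(a).

Let $s>0$, $m=\gamma(s)$ and $g=T_{s,t}C(t,\cdot)^2$. By Lemma \ref{lem:basic}(a), $V_{v,s}V_{v,t}\ge0$. Since $\gamma\le m$ on $[0,s]$, It\^o's isometry gives
\[
\int_0^s\gamma(v)\E_v[V_{v,s}V_{v,t}]\,dv\le m\int_0^s\E_v[V_{v,s}V_{v,t}]\,dv=m\big(\E_s[C^2g]-R(s)R(t)\big).
\]
Therefore
\begin{equation}\label{eq:low}
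\kappa(s,t)\ge J+\frac m2R(s)R(t),\qquad J:=-\E_s[Cg_{xx}]-\frac m2\E_s[C^2g].
\end{equation}

Suppose first that $\gamma$ is a step function vanishing near $0$. Let $\rho$ be the even part of the density of $X_s$, which is smooth, positive and has Gaussian tails. Put $\ell=\rho_x/\rho$ and $n=-g_x/g$. Write $C^2=(uC)_x+2zuC$ and integrate both terms of $J$ by parts:
\begin{align}
J&=\int\Big[(\rho C)_xg_x+\frac m2uC(\rho g)_x-mzuC\rho g\Big]dx\notag\\
&=\int\rho Cg\Big[(2z-\ell)n+\frac{mu}2(\ell-n)-muz\Big]dx\notag\\
&=\int\rho Cg\Big[(z-\ell)\Big(n-\frac{mu}2\Big)+\frac z2(n-mu)+\frac n2(z-mu)\Big]dx.\label{eq:sos}
\end{align}
The integrand is even. For $x>0$ we have $z\ge mu$ and $n\ge mu$ by Lemma \ref{lem:basic}, and $z\ge\ell$ by Lemma \ref{lem:dens}. Thus $J\ge0$. If $m=0$, the bracket is at least $zn$, so that $J\ge-\frac12\E_s[C_xV_{s,t}]$.

These two bounds pass to a general $\gamma$. It suffices to approximate $\gamma$ in $L^1$ by step functions that vanish on $[0,a)$ and near $0$, equal $m$ at $s$, and equal $\beta$ on $[L,\infty)$. Now \eqref{eq:low} gives $\kappa(s,t)>0$ when $m>0$. When $m=0$ it gives the same conclusion, because $-C_xV_{s,t}>0$ for $x\ne0$.
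\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
The function $\Delta-\Delta(t)$ is continuous and nonnegative on $[a,\infty)$, and it is not identically zero. Every $\gamma_\varepsilon$ vanishes on $[0,a)$, so $c(a,r)=\E_a[uV_{a,r}]\ge0$. The inequality is strict if $h>0$, since then $X_a\neq0$ almost surely. Thus (i) follows from \eqref{eq:resp1}. Under \eqref{eq:W}, Proposition \ref{prop:pos} applies to every $\gamma_\varepsilon$, and (ii) follows from \eqref{eq:resp2}.
\end{proof}

\section{From the AT inequalities to the Parisi solution}\label{sec:app}

\subsection{SK model}

Here $\xi'(q)=q$, so $Q_\nu=\Gamma$ and $\lambda_\nu=1-R$. Define the window
\[
I_{\beta,h}=\begin{cases}[0,1]&\text{if $h=0$ or $\mu_{\beta,h}$ is a point mass},\\[2pt]
\big[q_h,\,1-\frac1{3\beta^2}\big]&\text{otherwise}.\end{cases}
\]
By \cite{Ton,LopAT}, the second case is the region beyond the classical AT line at positive field. Lemma \ref{lem:window} shows that $\supp\mu_{\beta,h}\subset I_{\beta,h}$.

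\begin{theorem}\label{thm:least}
Let $\beta>0$ and $h\ge0$.
\begin{itemize}
\item[(i)] The Parisi measure $\mu_{\beta,h}$ is the least element, for $\preceq$, of the set of AT-stable order parameters supported in $I_{\beta,h}$.
\item[(ii)] For every continuous, convex, nondecreasing $f$,
\[
\int f\,d\mu_{\beta,h}=\inf\sum_{j=0}^K(\theta_{j+1}-\theta_j)f(q_j).
\]
The infimum runs over all $K\ge0$ and all AT-stable $K$RSB schemes supported in $I_{\beta,h}$.
\end{itemize}
\end{theorem}

Since $\E\langle q_{12}^2\rangle\to\int q^2d\mu$ \cite{Pan08}, formula \eqref{eq:intro} is the case $h=0$, $f(q)=q^2$.

\begin{theorem}\label{thm:cool}
Let $h\ge0$ and $0<\beta<\tilde\beta$. Then $\mu_{\beta,h}\preceq\mu_{\tilde\beta,h}$. If $h>0$ or $\beta>1$, then moreover
\[
q_+(\mu_{\beta,h})<q_+(\mu_{\tilde\beta,h}),\qquad\int q^n\,d\mu_{\beta,h}<\int q^n\,d\mu_{\tilde\beta,h}\quad(n=1,2,\dots).
\]
\end{theorem}

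Both theorems follow from one comparison.

\begin{proposition}\label{prop:comp}
Let $\mu=\mu_{\beta,h}\ne\delta_0$ and $\tilde\beta\ge\beta$. Let $\nu$ be AT-stable at $(\tilde\beta,h)$, with $(\tilde\beta,\nu)\ne(\beta,\mu)$. Assume that $\nu$ is supported in $I_{\beta,h}$ or is a point mass. Then $\mu\preceq\nu$ and $q_+(\mu)<q_+(\nu)$. If $\tilde\beta>\beta$, every moment of $\nu$ strictly exceeds that of $\mu$.
\end{proposition}

\begin{proof}
Write $\supp\mu=[a,b]$, by (F2). Let $\gamma(t)=\beta\mu[0,t]$ and $\tilde\gamma(t)=\tilde\beta\nu[0,t]$. Then $\Delta$ is nonincreasing on $[0,q_-(\nu)]$, concave on each gap of $\supp\nu$, and nondecreasing on $[q_+(\nu),\infty)$. So it attains its minimum over $[0,\infty)$ at a point $t_*\in\supp\nu$. We show that $t_*>b$.

\emph{Step 1: if $h>0$, then $t_*>a$.} Suppose that $t_*\le a$. Since $\Delta$ is nondecreasing on $[0,a]$, we may take $t_*=q_-(\nu)$. Both $\gamma$ and $\tilde\gamma$ vanish on $[0,t_*)$, so Theorem \ref{thm:mp}(i) gives $\tilde\Gamma(t_*)>\Gamma(t_*)$. On $[0,a]$ the process $C(t,X_t)$ is a martingale, so $R\le R(a)\le1$ there. As $\Gamma(a)=a$, this gives $\Gamma(t_*)\ge t_*$. Hence $\tilde\Gamma(t_*)>t_*$, contrary to the stability of $\nu$.

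\emph{Step 2: $t_*>b$.} If $a=b$, then $h>0$ and Step 1 suffices. Let $a<b$ and suppose that $t_*\le b$. Then $t_*\in[a,b]$, by Step 1 if $h>0$ and because $a=0$ if $h=0$. Both measures are now supported in $I_{\beta,h}$, also when $\nu=\delta_{t_*}$. Theorem \ref{thm:mp}(ii) and (F1) give $\tilde R(t_*)>R(t_*)=1$. This violates the AT inequality of $\nu$ at $t_*$.

\emph{Step 3: conclusion.} We have $q_+(\nu)\ge t_*>b$, and $\gamma=\beta$ on $[t_*,1]$. For $t\le b$,
\begin{align*}
\tilde\beta\int_t^1\nu[0,s]\,ds-\beta\int_t^1\mu[0,s]\,ds&=\Delta(1)-\Delta(t)\le\Delta(1)-\Delta(t_*)\\
&\le(\tilde\beta-\beta)(1-t_*)\le(\tilde\beta-\beta)\int_t^1\mu[0,s]\,ds .
\end{align*}
This is \eqref{eq:icx} for $t\le b$. For $t>b$, \eqref{eq:icx} is trivial. If $\tilde\beta>\beta$, the last inequality is strict, so $\int(q-t)_+d\nu>\int(q-t)_+d\mu$ for $t\in[0,b]$. The claim on moments follows by taking $t=0$ for $n=1$, and by integrating against $n(n-1)t^{n-2}dt$ for $n\ge2$.
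\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cool}]
If $\mu_{\beta,h}=\delta_0$ there is nothing to prove. By transitivity we may assume $\tilde\beta^2\le3\beta^2$. The measure $\mu_{\tilde\beta,h}$ is AT-stable at $(\tilde\beta,h)$. By Lemma \ref{lem:window}, it is a point mass or is supported in $I_{\beta,h}$. So Proposition \ref{prop:comp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
The measure $\mu$ belongs to the set in (i), by (F1) and Lemma \ref{lem:window}. It is the least element by Proposition \ref{prop:comp} with $\tilde\beta=\beta$, the case $\mu=\delta_0$ being trivial.

For (ii) it remains to approximate $\mu$ weakly by AT-stable finite-step schemes in $I_{\beta,h}$. We may assume that $\mu$ is not a point mass. For $\tilde\beta>\beta$ close to $\beta$, the measure $\tilde\mu=\mu_{\tilde\beta,h}$ is not a point mass either, so it is supported in $I_{\beta,h}$. Define $\nu$ by the truncation
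\[
\beta\nu[0,t]=\min\{\tilde\beta\tilde\mu[0,t],\ \beta\}.
\]
Then $\supp\nu\subset\supp\tilde\mu$, and the two measures have the same lowest point $q_-$.

Compare $\gamma=\beta\nu[0,\cdot]$ with $\tilde\gamma=\tilde\beta\tilde\mu[0,\cdot]$. Here $\Delta\ge0$, and $\Delta=0$ on $[0,q_+(\nu)]$. So every point of $\supp\nu$ minimizes $\Delta$. Theorem \ref{thm:mp} and (F1) show that, at inverse temperature $\beta$, we have $\lambda_\nu>0$ on $\supp\nu$, and $Q_\nu(q_-)<q_-$ if $h>0$.

Now approximate $\nu$ weakly by finitely supported measures whose atoms lie in $\supp\nu$ and include $q_-$. The functions $\Gamma$ and $R$ converge uniformly and $\supp\nu$ is compact, so these measures are eventually AT-stable. Finally, $\nu\to\mu$ weakly as $\tilde\beta\downarrow\beta$.
\end{proof}

\subsection{$P$-spin glass model}

Let $h=0$. For $P\ge3$ the measure $\delta_0$ is AT-stable at every temperature, because $\xi''(0)=0$. Theorem \ref{thm:least} therefore cannot hold as stated: the AT inequalities do not detect the first, discontinuous step. They do determine everything above it.

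\begin{theorem}\label{thm:P}
Suppose that $\supp\mu\cap[a,1]=[a,b]$ with $a<b$. By (F3), this holds throughout the Gardner phase. Let $\nu\neq\mu$ coincide with $\mu$ on $[0,a)$ and satisfy $\lambda_\nu\ge0$ on $\supp\nu\cap[a,1]$. Then $q_+(\nu)>q_+(\mu)$, and
\[
\int f(\xi'(q))\,d\nu\ge\int f(\xi'(q))\,d\mu
\]
for every continuous, convex, nondecreasing $f$. In particular $\int q^Pd\nu\ge\int q^Pd\mu$.
\end{theorem}

\begin{proof}
Let $\gamma$ and $\tilde\gamma$ encode $(\beta,\mu)$ and $(\beta,\nu)$, and let $S=\xi'(\supp\nu\cap[a,1])$. The function $\Delta$ vanishes on $[0,\xi'(a)]$ and is nonincreasing from there to $\min S$. It is concave on each gap of $S$ and nondecreasing after $\max S$. So it attains its minimum at some $t_*=\xi'(q_*)\in S$.

If $q_*\le b$, then Theorem \ref{thm:mp}(ii), applied on $[0,\infty)$, and (F1) give $\xi''(q_*)\tilde R(t_*)>\xi''(q_*)R(t_*)=1$. This contradicts $\lambda_\nu(q_*)\ge0$, so $q_*>b$.

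On $[t_*,\infty)$ we then have $\gamma=\beta\ge\tilde\gamma$, whence $\Delta(t)\ge\Delta(t_*)\ge\Delta(\infty)$ for all $t$. Since
\[
\Delta(t)-\Delta(\infty)=\beta\int(\xi'(q)-t)_+\,d(\nu-\mu),
\]
the inequality follows for every admissible $f$. The last claim is the case $f(t)=t^{P/(P-1)}$.
\end{proof}

The proof of the first two claims does not use the form of $\xi$. With $a=0$, it characterizes the Parisi measure of every mixed model at zero field whose support is a nondegenerate interval.

\section{Conclusions and outlooks}

Taken over all $K$, the AT inequalities of the SK model single out the Parisi measure. Each stable finite-step scheme in the window certifies an upper bound on the Edwards--Anderson parameter and on every moment of the Parisi measure, and the moment bounds can be made arbitrarily sharp. The underlying maximum principle also orders the Parisi measures by temperature across the whole phase diagram.

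Three questions remain open. We do not know whether the window $I_{\beta,h}$ can be removed at positive field. We do not know whether Theorem \ref{thm:cool} holds for the usual stochastic order. Finally, for $P\ge3$ the first step also moves with the temperature, and Theorem \ref{thm:P} does not control this motion.

\appendix
\section{Shape of the solution of the Parisi equation}

Throughout this appendix, $\gamma\in\mathcal G$ equals $\beta$ on $[L,\infty)$. Monotonicity of an even function refers to $x\ge0$.

\begin{lemma}\label{lem:basic}
Let $x>0$ and $s<t$.
\begin{itemize}
\item[(a)] $C_x<0$, $V_{s,t}(x)>0$ and $\partial_xV_{s,t}(0)>0$.
\item[(b)] $\gamma(1-u^2)\le C\le\beta(1-u^2)$ and $\gamma u\le z\le\beta u$.
\item[(c)] If $\gamma$ is a step function, then $V_{s,t}\ge\gamma(s)\,u(s,\cdot)\,T_{s,t}C(t,\cdot)^2$.
\end{itemize}
\end{lemma}

The bound $z\ge\gamma u$ is inequality (S2) of \cite{Lop0}.

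\begin{proof}
(a) The functions $-C_x$ and $V_{\cdot,t}$ vanish at $x=0$. They are annihilated by $\partial_s+\cL+3\gamma C$ and by $\partial_s+\cL+\gamma C$, respectively. For $x>0$, the first is positive at times $\ge L$, and the second equals $-2CC_x$ at time $t$. Apply the strong maximum principle and Hopf's lemma on the half-line.

(b) By \eqref{eq:ito} and \eqref{eq:tail}, for any constant $m$,
\[
(C+mu^2)(t,\cdot)=m+\int_t^\infty(\gamma(r)-m)\,T_{t,r}C(r,\cdot)^2\,dr .
\]
Taking $m=\gamma(t)$ and $m=\beta$ gives the bounds on $C$. Differentiating in $x$ and using (a) gives the bounds on $z$.

(c) The claim is that $G_s=e^{\gamma(s)\Phi(s,\cdot)}\,T_{s,t}C(t,\cdot)^2$ is nonincreasing. At $s=t$ its logarithmic derivative is $\gamma u-4z\le0$. Where $\gamma$ is constant, $G$ solves the backward heat equation, which preserves even nonincreasing functions. Crossing a jump of size $w$ backward in time multiplies $G$ by $e^{-w\Phi}$, which is also nonincreasing.
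\end{proof}

Let $\gamma$ be a step function. Differentiating the equation for $C$ and using $T_{s,t}C(t,\cdot)\le C(s,\cdot)$, one finds by induction on $j$ that $\partial_x^jC/C$ is bounded. Thus $z$ is bounded with all its spatial derivatives. The same holds for $\varphi=C/(1-u^2)$, because $\varphi\le\beta$ and $\varphi_x=2\varphi(u\varphi-z)$.

We shall use the following form of the parabolic maximum principle.
\begin{itemize}
\item[(M)] Let $v$ be even, with bounded derivatives, and solve $v_\tau=\frac12v_{xx}+Av_x+F(\tau,x,v)$, where $A$, $A_x$ and $F_v$ are bounded. If the initial value of $v_x$ and the partial derivative $F_x(\tau,x,v)$ have the same weak sign on $x>0$, then $v_x$ keeps that sign.
\end{itemize}
Indeed, $v_x$ vanishes at $x=0$ and solves a linear equation with source $F_x$.

\begin{lemma}\label{lem:shape}
\begin{itemize}
\item[(a)] Let $c_0=C(t,0)$. For $x\ge0$ we have $u\ge\tanh(c_0x)$ and $C^2\le c_0^2(1-u^2)$.
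\item[(b)] If $\gamma$ is a step function, then $\Lambda=z^2+3\gamma C-2z_x$ is nondecreasing.
\end{itemize}
\end{lemma}

Part (b) is inequality (S3) of \cite{Lop0}.

\begin{proof}
By approximation, we may assume in both parts that $\gamma$ is a step function. Let $\tau=L-t$.

(a) Put $\psi=C/\sqrt{1-u^2}$. Then $\varphi=(\operatorname{artanh}u)_x$ and $\psi=(\arcsin u)_x$, and the equation $u_\tau=\cL u$ gives
\begin{align*}
\varphi_\tau&=\tfrac12\varphi_{xx}+(\gamma-2\varphi)u\varphi_x-C\varphi(\varphi-\gamma),\\
\psi_\tau&=\tfrac12\psi_{xx}+(\gamma-\varphi)u\psi_x+(\gamma C-\tfrac12\varphi^2)\psi .
\end{align*}
For $t\ge L$ we have $\varphi=\beta$ and $\psi=\beta\sech\beta x$. Since $\varphi\ge\gamma$ and $C$ decreases, (M) shows that $\varphi$ is nondecreasing. Then $\gamma C-\frac12\varphi^2$ is nonincreasing, and (M) shows that $\psi$ is nonincreasing. Hence $\psi\le c_0\le\varphi$, which proves (a).

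(b) Let $\mathcal M=\partial_\tau-\frac12\partial_x^2-(\gamma u-2z)\partial_x$. Where $\gamma$ is constant, \eqref{eq:ito} gives
\begin{equation}\label{eq:z}
\mathcal Mz=2\gamma Cz,\qquad\mathcal MC=\gamma C^2-4z^2C,\qquad\mathcal Mz_x=3\gamma Cz_x-2z_x^2-4\gamma Cz^2 .
\end{equation}
Together with $\mathcal Mz^2=4\gamma Cz^2-z_x^2$, these yield
\[
\mathcal M\Lambda=3(z_x-\gamma C)^2=\tfrac34(z^2+\gamma C-\Lambda)^2 .
\]
The $x$-derivative of the last expression at fixed $\Lambda$ is $6z(z_x-\gamma C)^2\ge0$. For $t\ge L$ we have $\Lambda=\beta^2$. Crossing a jump of size $w$ backward in time adds the nondecreasing function $-3wC$. So (M) applies on each interval.
\end{proof}

\section{The local field distribution and the overlap window}

\begin{lemma}\label{lem:dens}
Let $\gamma\in\mathcal G$ be a step function that vanishes on $[0,a)$, with $a>0$, and equals $\beta$ on $[L,\infty)$. Assume \eqref{eq:W}. For $s\ge a$, the even part $\rho$ of the density of $X_s$ satisfies $\rho_x/\rho\le z$ on $x>0$.
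\end{lemma}

\begin{proof}
The claim is that $v=\rho\sqrt C$ is nonincreasing. The Fokker--Planck equation and \eqref{eq:ito} give
\[
v_s=\tfrac12v_{xx}+(z-\gamma u)v_x-\tfrac12\Lambda v ,
\]
and $v$ is continuous across the jumps of $\gamma$. By Lemma \ref{lem:shape}(b) and (M), it suffices to treat $s=a$. There $X_a\sim\mathcal N(h,a)$, so
\[
\frac{\rho_x}{\rho}=\frac ha\tanh\frac{hx}a-\frac xa .
\]
This settles the case $h=0$.

For $h>0$, put $\underline z=\alpha\tanh\alpha x$, where $\alpha^{-2}=\beta^{-2}+3\tau$ and $\tau=L-t$. With $w=\alpha x\ge0$,
\[
\underline z_\tau=-\tfrac32\alpha^3(\tanh w+w\sech^2w)\le-3\alpha^3\tanh w\sech^2w=\tfrac12\underline z_{xx}-2\underline z\,\underline z_x .
\]
Since $\gamma u\underline z_x+2\gamma C\underline z\ge0$, the function $\underline z$ is a subsolution of the first equation in \eqref{eq:z}. It agrees with $z$ at $t=L$ and at $x=0$. Thus $z\ge\underline z$ on $x\geq0$.

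At $t=a$, conditions \eqref{eq:qh} and \eqref{eq:W} give
\[
\alpha^2\ge\frac1{3(1-a)}\ge\frac{h^2}{a^2}-\frac1a .
\]
The derivative of $\alpha\tanh\alpha x$ with respect to $\alpha^2$ lies in $[0,x]$. Hence $\frac ha\tanh\frac{hx}a\le\underline z+\frac xa\le z+\frac xa$.
\end{proof}

\begin{lemma}\label{lem:window}
In the SK model, let $h>0$ and $\supp\mu_{\beta,h}=[a,b]$ with $a<b$. Then $q_h\le a$ and $b\le1-\beta^{-2}$.
\end{lemma}

The identity $\Gamma(a)=aR(a)$, on which the lower bound rests, is also used in \cite{Loph} to bound the field, in a different form.

\begin{proof}
By (F1), $\Gamma(t)=t$ and $R(t)=1$ on $[a,b]$. At time $b$ we have $C=\beta(1-u^2)$, so $1=R(b)\le\beta^2\E_b[1-u^2]=\beta^2(1-b)$.

For the lower end, put $y=a/(1-a)$, $\eta=h/\sqrt a$ and $c_0=C(a,0)$. The claim $a\ge q_h$ reads $\eta^2\le1+y/3$. Lemma \ref{lem:shape}(a) gives $1=R(a)\le c_0^2(1-a)$, that is, $c_0^2a\ge y$. Write $X_a=\sqrt a(\eta+Z)$ with $Z$ standard Gaussian. The same lemma gives
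\begin{equation}\label{eq:F}
\frac1{1+y}=\E_a[1-u^2]\le\E\sech^2\big(\sqrt y(\eta+Z)\big)=:F(\eta).
\end{equation}
The function $F$ is strictly decreasing on $[0,\infty)$. Suppose that $\eta^2>1+y/3$.

If $y\le3/2$, then $\eta>\sqrt y$, so $F(\eta)<\E\sech^2(y+\sqrt yZ)$. The right side is the minimal mean square error for estimating a uniform sign $S$ from $\sqrt yS+Z$. It is at most the error $1/(1+y)$ of the best linear estimator. This contradicts \eqref{eq:F}.

If $y>3/2$, put $\eta_1=\sqrt{1+y/3}<\sqrt y$. By the Cauchy--Schwarz inequality,
\begin{align*}
F(\eta)<F(\eta_1)&=\frac{e^{-\eta_1^2/2}}{\sqrt{2\pi y}}\int\sech^2w\,\cosh\frac{\eta_1w}{\sqrt y}\;e^{-w^2/(2y)}\,dw\\
&\le\frac{e^{-\eta_1^2/2}}{\sqrt{2\pi y}}\int\sech w\;e^{-w^2/(2y)}\,dw\le(\pi y)^{-1/4}e^{-1/2-y/6}.
\end{align*}
The logarithmic derivative of $(1+y)y^{-1/4}e^{-y/6}$ has the sign of $(2y-1)(3-y)$, so on $y>3/2$ this function is largest at $y=3$. Therefore $(1+y)F(\eta)<4e^{-1}(3\pi)^{-1/4}<1$, which again contradicts \eqref{eq:F}.
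\end{proof}

\begin{thebibliography}{99}
\bibitem{Alb} L.~Albanese, About the AT line in Replica Symmetry Breaking assumptions for spin glasses, arXiv preprint (July 2024).
\bibitem{AT} J.~R.~L.~de Almeida and D.~J.~Thouless, Stability of the Sherrington--Kirkpatrick solution of a spin glass model, \emph{J. Phys. A} 11 (1978) 983.
\bibitem{ACprop} A.~Auffinger and W.-K.~Chen, On properties of Parisi measures, \emph{Probab. Theory Related Fields} 161 (2015) 817.
\bibitem{ACuniq} A.~Auffinger and W.-K.~Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} 335 (2015) 1429.
\bibitem{ACleg} A.~Auffinger and W.-K.~Chen, The Legendre structure of the Parisi formula, \emph{Comm. Math. Phys.} 348 (2016) 751.
\bibitem{CIM} H.-B.~Chen, V.~Issa and J.-C.~Mourrat, Free energy of non-convex multi-species spin glasses with centered Ising spins, arXiv:2606.16636.
\bibitem{Chen} W.-K.~Chen, Variational representations for the Parisi functional and the two-dimensional Guerra--Talagrand bound, \emph{Ann. Probab.} 45 (2017) 3929.
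\bibitem{Gar} E.~Gardner, Spin glasses with $p$-spin interactions, \emph{Nucl. Phys. B} 257 (1985) 747.
\bibitem{JTdyn} A.~Jagannath and I.~Tobasco, A dynamic programming approach to the Parisi functional, \emph{Proc. Amer. Math. Soc.} 144 (2016) 3135.
\bibitem{JT} A.~Jagannath and I.~Tobasco, Some properties of the phase diagram for mixed $p$-spin glasses, \emph{Probab. Theory Related Fields} 167 (2017) 615.
\bibitem{LopAT} P.~Lopatto, Replica symmetry up to the de Almeida--Thouless line in the Sherrington--Kirkpatrick model, arXiv:2604.11921.
\bibitem{Lop0} P.~Lopatto, Full replica symmetry breaking in the Sherrington--Kirkpatrick model, arXiv:2607.11756.
\bibitem{Loph} P.~Lopatto, Parisi measure of the Sherrington--Kirkpatrick model with external field, arXiv:2610.00127.
\bibitem{Pan05} D.~Panchenko, A question about the Parisi functional, \emph{Electron. Commun. Probab.} 10 (2005) 155.
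\bibitem{Pan08} D.~Panchenko, On differentiability of the Parisi formula, \emph{Electron. Commun. Probab.} 13 (2008) 241.
\bibitem{Pan14} D.~Panchenko, The Parisi formula for mixed $p$-spin models, \emph{Ann. Probab.} 42 (2014) 946.
\bibitem{Tal} M.~Talagrand, The Parisi formula, \emph{Ann. of Math.} 163 (2006) 221.
\bibitem{Ton} F.~L.~Toninelli, About the Almeida--Thouless transition line in the Sherrington--Kirkpatrick mean-field spin glass model, \emph{Europhys. Lett.} 60 (2002) 764.
\bibitem{Zhou} Y.~Zhou, On the Gardner transition in the Ising pure $p$-spin glass II, arXiv:2608.06523.
\end{thebibliography}

\end{document}
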